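\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\tX}{\widetilde{X}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Exponential Map for 0-Edge Metrics]{Exponential Map and Normal Form for Arbitrary 0-Edge Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McKeown proved that, for a smooth admissible metric on a cornered asymptotically hyperbolic manifold, the normal exponential map of the finite boundary extends to a diffeomorphism onto a neighborhood of the blown-up corner. We prove this for every 0-edge metric of class $C^2$, with no condition on the curvature, and find the sharp regularity of the extension. The corner normal form exists exactly when the curvature tends to $-1$ at the infinite boundary. The extension is bi-Lipschitz for $C^{1,1}$ metrics and is a homeomorphism under a scale-invariant hypothesis that requires no rate of decay, while injectivity can fail in $C^{1,\alpha}$ for all $\alpha<1$. We also extend the theorem to submanifolds of any codimension in conformally compact manifolds, as a case of a necessary and sufficient condition on the fibers of the blowup.
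\end{abstract}

\maketitle

\section{Introduction}

The normal exponential map of a submanifold is a diffeomorphism near the zero section, but farther out the normal geodesics may focus or cross. Theorems of Cartan--Hadamard type exclude this by assuming nonpositive curvature and some convexity of the submanifold; see \cite{her63,bo69,bm08}. On an asymptotically hyperbolic (AH) manifold there is a second source of adapted coordinates, the normal form of Graham and Lee \cite{gl91} at the boundary at infinity. McKeown \cite{mck19} joined the two. For an AH manifold that also has a finite boundary, he showed that the normal exponential map of the finite boundary gives coordinates near the corner where the boundaries meet, all the way out to infinity. His metrics are smooth, and hyperbolic to leading order at the corner. In this paper we remove the assumption on the geometry and the restriction to hypersurfaces, and we determine how much smoothness is needed.

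Let $X^{n+1}$, $n\ge2$, be a \emph{cornered space}: a smooth manifold with two boundary faces, the infinite boundary $M$ and the finite boundary $Q$, which meet in a compact corner $S$ of codimension two. Near $S$ we identify $X$ with a product $[0,\epsilon)_r\times[0,\epsilon)_v\times S$ in which $M=\{r=0\}$ and $Q=\{v=0\}$. The blowup $\tX$ of $X$ along $S$ is obtained by passing to the coordinates $\rho=r+v$ and $x=r/\rho$. Near its new face $\tS$ it is the product
\begin{equation}\label{product}
[0,1]_x\times S_z\times[0,\epsilon)_\rho,\qquad \tM=\{x=0\},\quad \tQ=\{x=1\},\quad \tS=\{\rho=0\}.
\end{equation}
A metric $g$ is a \emph{0-edge metric of class $C^k$} if the matrix of $x^2g$ in the coframe $dx,\ dz/\rho,\ d\rho/\rho$ is positive definite and $C^k$ up to all faces. We write $G$ for the inverse matrix, and set
\[
\kappa=|dx|_{x^2g}\quad\text{on }\tM .
\]
The sectional curvatures tend to $-\kappa^2$ at $\tM\setminus\tS$ \cite{maz86}. If $r^2g$ is a $C^k$ metric on $X$, then $g$ lifts to a 0-edge metric of class $C^k$.

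The \emph{admissible} metrics of \cite{mck19} are the smooth 0-edge metrics that agree, on $\tS$ and on $\tM$, with the lift of a smooth cornered AH metric. They have $\kappa\equiv1$, and their curvature also tends to $-1$ at $\tS$. A general 0-edge metric is quite different. For example, if $h$ is an AH metric on $S\times[0,\epsilon)$ and $a$ is any smooth positive function, then
\[
g=x^{-2}\big(dx^2+a(x)^2h\big)
\]
is a 0-edge metric, and it can have large positive curvature in every neighborhood of $\tS$. Nevertheless its normal geodesics, the $x$-lines, do not cross. The reason persists in general. Near $\tS$ a 0-edge metric is almost homogeneous in the directions $(z,\rho)$, and this prevents focusing whatever the curvature may be.

For $q\in\tQ\setminus\tS$, let $\gamma_q$ be the unit speed geodesic that leaves $q$ in the inward normal direction. Our first result is the following.

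\begin{theorem}\label{main}
Let $g$ be any 0-edge metric of class $C^k$, $2\le k\le\infty$, on the blowup of a cornered space. Then $\tQ\cap\tS$ has a neighborhood $V$ in $\tQ$ with these properties.
\begin{enumerate}[(a)]
\item For $q\in V\setminus\tS$, the geodesic $\gamma_q$ exists for all $t\ge0$ and converges to a point $E(q)\in\tM$. The map $E$ extends to a $C^{k-1}$ diffeomorphism of $V$ onto a neighborhood of $\tM\cap\tS$ in $\tM$.
\item With $\lambda=\kappa\circ E$, the map $\psi(e^{-\lambda(q)t},q)=\gamma_q(t)$ extends to a $C^1$ diffeomorphism of $[0,1]_u\times V$ onto a neighborhood $\tU$ of $\tS$ in $\tX$.
\item If $\kappa$ is locally constant on $E(V)$, then $\psi$ is $C^{k-1}$. If it is not, then the closure of some $\gamma_q$ is not a $C^2$ arc, so that neither $\psi$ nor any reparametrization of it is a $C^2$ diffeomorphism.
\item If $k=\infty$, then near each point of $\{u=0\}$ the map $\psi$ is a smooth function of $(u,u\log u,q)$.
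\end{enumerate}
\end{theorem}

For admissible $g$ this is \cite[Theorem 1.1]{mck19}. The normal form of \cite[Theorem 1.2]{mck19} can now be characterized completely.

\begin{theorem}\label{normal}
Let $g$ be as in Theorem \ref{main}. The following are equivalent.
\begin{enumerate}[(i)]
\item $\kappa=1$ near $\tM\cap\tS$.
\item For some neighborhood $V$ of $\tQ\cap\tS$ in $\tQ$, there is a $C^1$ diffeomorphism $\psi$ of $[0,1]_u\times V$ onto a neighborhood of $\tS$ such that $\psi(1,q)=q$, $\psi^{-1}(\tM)=\{u=0\}$, and
\[
\psi^*g=\frac{du^2+h_u}{u^2}
\]
for a family $h_u$ of metrics on $V\setminus\tS$.
\end{enumerate}
In this case $\psi$ is determined by $V$. For small $V$ it is $C^{k-1}$, and $\rho^2h_u$ is a family of metrics on $V$ that is jointly $C^{k-2}$ on $[0,1]\times V$.
\end{theorem}

In the Einstein problem at a corner one meets logarithms and expects non-integral powers \cite{mck17}, so it is natural to ask what survives without differentiability at the faces. Fix a finite atlas of $S$ by relatively compact charts. Let $D$ stand for any of the vector fields $x\rho\,\partial_{z}$ and $x\rho\,\partial_\rho$, which have bounded $g$-length. Second derivatives below are understood almost everywhere.

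\begin{theorem}\label{rough}
Let $g$ be a locally $C^{1,1}$ metric on $\tX\setminus(\tM\cup\tS)$. Suppose that $G$ and $G^{-1}$ are bounded near $\tS$, that $G$ extends continuously to $\tS\setminus\tM$, and that
\begin{equation}\label{roughhyp}
|DG|+|D^2G|\to0\quad\text{as }\rho\to0,\text{ uniformly in }(x,z).
\end{equation}
Then for all small neighborhoods $V$ of $\tQ\cap\tS$ in $\tQ$, the map $(e^{-t},q)\mapsto\gamma_q(t)$ extends to a homeomorphism of $[0,1]\times V$ onto a neighborhood of $\tS$. If $g$ is locally $C^2$, it is a $C^1$ diffeomorphism on $(0,1]\times(V\setminus\tS)$.

For each $\alpha<1$ and small $V$, the endpoint map $E$ and its inverse are locally $C^{\alpha}$ away from $\tS$. They are locally Lipschitz there if, in addition, $|DG|+|D^2G|\le\eps(x)$ for a continuous function $\eps$ on $(0,1]$ with $\int_0^1\eps(x)\,dx/x<\infty$.
\end{theorem}

No rate is required in \eqref{roughhyp}, no bound is placed on derivatives in $x$, and $G$ need have no limit at $\tM$. The theorem applies, with $\eps(x)=Cx$, to $C^2$ metrics on $X\setminus M$ for which $r^2g$ extends to a Lipschitz metric on $X$ and $r\partial^2(r^2g)$ is bounded. This is the regularity of the weakly AH metrics of \cite{ails18}. It also gives the endpoint case of Theorem \ref{main}.

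\begin{corollary}\label{lip}
If $g$ is a 0-edge metric of class $C^{1,1}$, then for small $V$ the map $\psi$ of Theorem \ref{main} is a locally bi-Lipschitz homeomorphism of $[0,1]\times V$ onto a neighborhood of $\tS$.
\end{corollary}

We turn to higher codimension. Let $Y$ be a submanifold that reaches infinity, and let $V\subset Y$ be open. When the geodesic of each unit normal $\nu$ over $V$ has an endpoint $E(\nu)$ at infinity, we compactify the fibers of the normal bundle $NV$ to closed balls, taking $u=e^{-\kappa(E(\nu))t}$ at the point $t\nu$ as boundary defining function. The result is denoted by $\overline{NV}$; see Definition \ref{compactify}.

\begin{theorem}\label{codim}
Let $(X,g)$ be a conformally compact manifold of class $C^k$, $2\le k\le\infty$, with boundary $M$. Let $Y\subset X$ be a compact smooth submanifold of any positive codimension, transverse to $M$, with $\partial Y=Y\cap M=S\neq\emptyset$. Then $S$ has a neighborhood $V$ in $Y$ such that the normal exponential map extends to a $C^1$ diffeomorphism of $\overline{NV}$ onto a neighborhood of the new face $\tS$ in the blowup of $X$ along $S$. If $g$ is AH, the extension is $C^{k-1}$.
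\end{theorem}

Here the fibers $F_s$ of $\tS\to S$ are hemispheres rather than intervals. For arbitrary 0-edge metrics an obstruction can then appear, and we identify it exactly. Such a metric induces a conformally compact metric $g_s$ on each $F_s$; the terms in the next statement are defined in Section \ref{setup}.

\begin{theorem}\label{criterion}
Let $g$ be a 0-edge metric of class $C^k$, $2\le k\le\infty$, on an edge space without finite boundary, and let $Y$ be a transverse submanifold. The following are equivalent.
\begin{enumerate}[(i)]
\item For some neighborhood $V$ of $\partial Y$ in $Y$, the normal exponential map extends to a $C^1$ diffeomorphism of $\overline{NV}$ onto a neighborhood of $\tS$.
\item For each $s\in S$, the normal exponential map of $Y_s=Y\cap F_s$ in $(F_s,g_s)$ extends to a $C^1$ diffeomorphism of $\overline{NY_s}$ onto $F_s$.
\end{enumerate}
When they hold and $V$ is small, $E$ is $C^{k-1}$ and the extension has the regularity described in parts (c) and (d) of Theorem \ref{main}.
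\end{theorem}

Finally, these results are sharp in the following respects.

\begin{proposition}\label{sharp}
\begin{enumerate}[(a)]
\item There is a cornered AH metric $g$, with $r^2g$ smooth on $X\setminus S$ and $C^{1,\alpha}$ on $X$ for every $\alpha<1$, such that every neighborhood of $S$ in $Q$ contains two points whose normal geodesics meet. It satisfies the hypotheses of Theorem \ref{rough}, except that $D^2G$ is merely bounded.
\item For each integer $k\ge2$ there is a 0-edge metric of class $C^k$ with $\kappa\equiv1$ for which $E$, and hence $\psi$, is not $C^k$ for any choice of $V$.
\item In each codimension $d\ge2$, condition (ii) of Theorem \ref{criterion} fails for some smooth 0-edge metric with $\kappa\equiv1$ and hemispherical fibers.
\end{enumerate}
\end{proposition}

The proof in \cite{mck19} controls the geodesics through the Hessian of the cotangent of the polar angle, which is where hyperbolicity at the corner enters, and obtains injectivity by lifting homotopies. We use neither step. We do follow \cite{maz86} and \cite{mck19} in rescaling the momenta and using a defining function as the parameter along geodesics. For smooth conformally compact metrics with nonconstant $\kappa$, Curry and Nandi \cite{cn25} proved that geodesics acquire a term $x^2\log x$ and that their endpoints nonetheless depend smoothly on the initial data. Parts (a) and (d) of Proposition \ref{collar} are versions of their results that hold in finite regularity and up to the corner. The fiber metrics $g_s$ were introduced by Graham and Kantor \cite{gk12}, whose normal form is based at the edge face itself. The extension of the geodesic flow to such a face is a case of a construction of Ammann, Lauter and Nistor \cite{aln04}. Ammann, Ionescu and Nistor \cite[Theorem 2.7]{ain06} used it to obtain tubular neighborhoods of a small uniform radius; the tubes here have infinite radius. In the interior, the role of $C^{1,1}$ as the threshold for the exponential map is well known \cite{har50,kss14}.

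The paper is organized as follows. Section \ref{setup} describes edge spaces and writes the geodesic flow in two forms, one regular at $\tS$ and one adapted to $\tM$. Section \ref{geods} finds the regularity of families of geodesics at $\tM$. Section \ref{inj} shows by an invariant cone argument that normal geodesics stay apart under the hypotheses of Theorem \ref{rough}. The theorems are proved in Section \ref{proofs}, and Section \ref{examples} gives the examples.

\section{Edge Spaces and the Geodesic Flow}\label{setup}

An \emph{edge space} is a smooth manifold with corners $\tX^{n+1}$ with boundary faces $\tM$, $\tS$, and possibly a finite boundary $\tQ$ disjoint from $\tM$. The face $\tS$ is compact and carries a fibration $b:\tS\to S$ over a closed manifold. The fibers $F_s$ are transverse in $\tS$ to the other faces, and $\partial F_s=F_s\cap(\tM\cup\tQ)$. The space \eqref{product} is an example.

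Fix defining functions $x$ for $\tM$ and $\rho$ for $\tS$. \emph{Adapted coordinates} are coordinates $(w,z,\rho)$ in which $z$ restricts on $\tS$ to coordinates pulled back from $S$. Near $\tM$ we take $w^0=x$. The vector fields
\[
\partial_{w},\qquad \rho\,\partial_{z},\qquad \rho\,\partial_\rho
\]
form a local frame $e_0,\dots,e_n$ of the edge tangent bundle ${}^eT\tX$ \cite{maz91}. We put $e_n=\rho\partial_\rho$ and call the fields of the last two kinds \emph{horizontal}. We have $[e_I,e_J]=\beta_{IJ}^Le_L$ with constant coefficients, which vanish unless all three indices are horizontal.

A \emph{0-edge metric of class $C^k$} is a metric $g$ such that $x^2g$ is a $C^k$ metric on ${}^eT\tX$. As before, $G=(G^{IJ})$ is the matrix of $(x^2g)^{-1}$ and $\kappa=|dx|_{x^2g}$ on $\tM$. The function $\kappa$ does not depend on the choice of $x$.

Over $F_s$, the edge covectors with vanishing horizontal components form a copy of $T^*F_s$. The restriction of $g^{-1}$ to it is dual to a metric $g_s$, the \emph{fiber metric} \cite{gk12}. Since $dx\in T^*F_s$, the metric $g_s$ is conformally compact with the same function $\kappa$.

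In terms of the components $\xi_I=\xi(e_I)$ of a covector, the Hamilton flow of a function $H$ moves the base point with velocity $H^Ie_I$, where $H^I=\partial H/\partial\xi_I$, and satisfies
\begin{equation}\label{ham}
\dot\xi_I=-e_IH+H^J\beta_{JI}^L\,\xi_L .
\end{equation}
Here $e_I$ differentiates $H$ with the components of $\xi$ held fixed.

\begin{lemma}\label{fiberflow}
Let $g$ be a 0-edge metric of class $C^k$, $k\ge2$. The cogeodesic vector field extends to a $C^{k-1}$ vector field on ${}^eT^*\tX$ over $\tX\setminus\tM$, tangent to $\{\rho=0\}$. Its flow preserves each $T^*F_s$, and is there the cogeodesic flow of $g_s$.
\end{lemma}

\begin{proof}
Apply \eqref{ham} to $H=\frac12x^2G^{IJ}\xi_I\xi_J$. The coefficients are $C^{k-1}$. At $\rho=0$ the horizontal fields vanish, so $z$ and $\rho$ are constant, and the horizontal components of $\xi$ satisfy a homogeneous linear equation. If these components vanish initially, they therefore vanish always. The remaining equations are then Hamilton's equations for $H|_{T^*F_s}$.
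\end{proof}

Suppose that $\tQ=\emptyset$. A \emph{transverse submanifold} is a properly embedded smooth submanifold $Y$ with $\partial Y=Y\cap\tS$ that is disjoint from $\tM$ and transverse in $\tX$ to every $F_s$. By transversality, the natural map $T^*\tX\to{}^eT^*\tX$ is injective on the conormal bundle of $Y$. Over $Y_s=Y\cap F_s$, it identifies that bundle with the conormal bundle of $Y_s$ in $F_s$. We write $NY$ for the conormal bundle and $\Sigma$ for its $g$-unit sphere bundle. Lemma \ref{fiberflow} defines the normal exponential map $\exp$ up to $\partial Y$, and shows that over $Y_s$ it is the normal exponential map of $Y_s$ in $(F_s,g_s)$.

\begin{definition}\label{compactify}
Let $V\subset Y$ be open. Suppose that the geodesic of each $\nu\in\Sigma|_V$ converges to a point $E(\nu)\in\tM$, and that $E$ is $C^m$ with $1\le m\le k$. Then $\overline{NV}$ is the $C^m$ manifold with corners obtained by gluing $[0,1)_u\times\Sigma|_V$ to $NV$, where $(e^{-\kappa(E(\nu))t},\nu)$ is identified with $t\nu$. The space $\overline{NY_s}$ is defined in the same way. An assertion that $\exp$ extends to one of these spaces includes the assertion that $E$ exists and is $C^1$.
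\end{definition}

We next use $x$ as the parameter. Work in adapted coordinates $(x,y)$, with $e_0=\partial_x$, and let $1\le i,j,l\le n$. Write a unit covector as $\xi_0=\zeta/x$, $\xi_i=\mu_i/x$, and define
\begin{equation}\label{pc}
J^{ij}=G^{00}G^{ij}-G^{0i}G^{0j},\qquad c=\sqrt{G^{00}-J^{ij}\mu_i\mu_j},\qquad p=\frac{c+G^{0i}\mu_i}{G^{00}} .
\end{equation}
The matrix $J$ is positive definite. Let $\Omega$ be the set of $(x,y,\mu)$ in the chart at which the radicand is positive, and put $p^i=\partial p/\partial\mu_i$.

\begin{lemma}\label{reduced}
Unit speed geodesics on which $x$ is strictly decreasing, with $\dot x<0$, correspond to solutions in $\Omega$ of
\begin{equation}\label{red}
y'=A,\qquad \mu'=\frac{\mu}{x}+f,\qquad t'=-\frac1{xc},
\end{equation}
where $'=d/dx$, $A=p^ie_i$, and $f_i=-e_ip+p^j\beta_{ji}^l\mu_l$. If $G$ is $C^k$, then $A$ and $c$ are $C^k$, $f$ is $C^{k-1}$, and
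\begin{equation}\label{bdyvalues}
c(0,y,0)=\kappa(y),\qquad f_i(0,y,0)=\chi_i(y):=\kappa^{-2}e_i\kappa .
\end{equation}
\end{lemma}

\begin{proof}
We have $\dot x=x(G^{00}\zeta+G^{0i}\mu_i)$. The equation $|\xi|_g=1$ says that the square of the expression in parentheses is $c^2$. So where $\dot x<0$ we have $\dot x=-xc$ and $\zeta=-p$. This part of $\{|\xi|_g=1\}$ is thus the zero set of
\[
K=\xi_0+x^{-1}p(x,y,x\xi_1,\dots,x\xi_n).
\]
On it the cogeodesic vector field is proportional to the Hamilton field of $K$, for which $\dot x=1$. Now \eqref{ham} applied to $K$ gives \eqref{red}. Finally $p(0,y,0)=1/\kappa(y)$, which gives \eqref{bdyvalues}.
\end{proof}

We will also use a standard form of the inverse function theorem.

\begin{lemma}\label{ift}
Let $\Phi$ be a $C^1$ map between manifolds with corners. Suppose that, near each point, the defining functions of the faces through its image pull back to defining functions of the faces through the point, bijectively. If $\Phi$ is injective on a compact set $K$ and $d\Phi$ is invertible along $K$, then $\Phi$ maps a neighborhood of $K$ diffeomorphically onto an open set.
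\end{lemma}

\begin{proof}
Using the defining functions among the coordinates, we see that $\Phi$ is a local diffeomorphism near $K$. If it were injective on no neighborhood of $K$, there would be points $a_j\ne a_j'$ with the same image converging to points $a,a'\in K$. Then $a=a'$, which contradicts local injectivity.
\end{proof}

\subsection{Notation}
Dots denote derivatives with respect to arclength $t$ unless we say otherwise, and primes denote derivatives with respect to $x$. The letter $C$ denotes positive constants that may change from line to line. In the space \eqref{product} we have $y=(z,\rho)$ and $e_i=\rho\,\partial/\partial y^i$. There the inward conormal of $\tQ$ is a multiple of $dx$, so $\gamma_q$ is the solution of \eqref{red} with
\begin{equation}\label{data}
y(1)=q,\qquad\mu(1)=0,\qquad t(1)=0 .
\end{equation}

\section{Behavior of Geodesics at Infinity}\label{geods}

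In this section $g$ is a 0-edge metric of class $C^k$, $2\le k\le\infty$, on an edge space, and $m=k-1$. We work in one adapted chart. The first two equations of \eqref{red}, with data $(y_*,\mu_*)$ at $x=x_*$, are equivalent to
\begin{equation}\label{volterra}
y(x)=y_*-\int_x^{x_*}A\,d\sigma,\qquad
\mu(x)=\frac{x}{x_*}\mu_*-\int_x^{x_*}\frac x\sigma\, f\,d\sigma ,
\end{equation}
where $A$ and $f$ are evaluated at $(\sigma,y(\sigma),\mu(\sigma))$. The singular term of \eqref{red} has become the kernel $x/\sigma$, which is at most $1$.

\begin{proposition}\label{collar}
Let the data $(y_*,\mu_*,t_*)$ at $x=x_*$ be $C^m$ functions of a point $q$ in a manifold $\cP$, possibly with boundary. Suppose that the solution of \eqref{red} for $q=q_0$ exists on $(0,x_*]$, and that $(x,y,\mu)$ remains in a compact subset of $\Omega$. After $\cP$ is shrunk about $q_0$, the same is true for all $q\in\cP$, and the following hold.
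\begin{enumerate}[(a)]
\item The functions $y,\mu$ and their $q$-derivatives of order at most $m$ extend continuously to $[0,x_*]\times\cP$. In particular, $y$ is $C^1$ there, and $E(q)=y(0,q)$ is $C^m$.
\item With $\lambda=\kappa\circ E$, the function $u=e^{-\lambda t}$ extends to a $C^1$ function on $[0,x_*]\times\cP$, with $u(0,q)=0$ and $\partial_xu>0$.
\item If $\kappa$ is constant near $E(q_0)$, then $y$, $\mu$ and $u$ are $C^m$ on $[0,x_*]\times\cP$.
\item If $E(q)\notin\tS$ and $d\kappa\ne0$ at $E(q)$, then $y(\cdot,q)$ is not $C^2$ at $x=0$.
\item If $k=\infty$, then near $(0,q_0)$ the point $(x,y)$ is a smooth function of $(u,u\log u,q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Extend $G$ as a $C^k$ function across $\rho=0$ and $x=0$. Since $\rho'=p^n\rho$, the sign of $\rho$ is preserved along solutions, so the extension does not affect them. Write $Z=(y,\mu)$.

(a) We use the implicit function theorem, as in Robbin's treatment of regular equations \cite{rob68}. By \eqref{volterra}, the solution for $q_0$ extends continuously to $x=0$. The right side of \eqref{volterra} is a $C^m$ map of $(Z,y_*,\mu_*)$, with $Z$ in an open subset of the Banach space $C^0([0,x_*])$ and with values in that space. Its derivative $T$ in $Z$ is a Volterra operator with bounded kernel. Hence $\|T^j\|\le C^j/j!$, and $I-T$ is invertible. It follows that $q\mapsto Z(\cdot,q)\in C^0([0,x_*])$ is defined and $C^m$ near $q_0$. Since also $\partial_xy=A$ is continuous, (a) follows.

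From \eqref{volterra}, and then from \eqref{bdyvalues}, we obtain
\begin{equation}\label{logest}
|y-E|\le Cx,\qquad |\mu|+|c-\lambda|+|f-\chi(E)|\le Cx(1+|\log x|).
\end{equation}

(b) Write $u=xe^\omega$. Then
\begin{equation}\label{omega}
\omega'=\frac1x\Big(\frac\lambda c-1\Big).
\end{equation}
By \eqref{logest} the right side is $O(1+|\log x|)$, so $\omega$ extends continuously to $x=0$. By (a), the $q$-derivatives of $\lambda/c$ of order at most $m$ are bounded, so those of $\omega$ are $O(1+|\log x|)$. Therefore the $q$-derivatives of $u$ of order at most $m$ extend continuously by zero to $x=0$. Also $\partial_xu=e^\omega\lambda/c$ is continuous and positive. This proves (b).

(c) Solutions are $C^m$ where $x>0$, so we may decrease $x_*$. Since now $f(0,y,0)=0$, Taylor's formula gives $f=xf_0+f_1\mu$ near $(0,E(q_0),0)$, with $f_0,f_1$ of class $C^{m-1}$. Thus $\eta=\mu/x$ satisfies the linear equation
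\[
\eta'=f_0(x,Z)+f_1(x,Z)\,\eta .
\]
Suppose that $Z$ is $C^j$ on $[0,x_*]\times\cP$ for some $j<m$, as it is for $j=0$. Then the coefficients of this equation are $C^j$, and so is $\eta$. Hence $Z'=(A,\eta+f)$ is $C^j$. Every derivative of $Z$ of order $j+1$ is either a derivative of $Z'$ of order $j$, or a pure $q$-derivative, to which (a) applies. So $Z$ is $C^{j+1}$, and by induction it is $C^m$.

Now $\lambda/c-1$ is $C^m$ and vanishes at $x=0$, so $\omega$ is $C^{m-1}$ by \eqref{omega}. Thus $\partial_xu=e^\omega\lambda/c$ is $C^{m-1}$. The pure $q$-derivatives of $u$ were treated in (b), and so $u$ is $C^m$.

(d) By \eqref{volterra} and \eqref{logest}, $\mu=\chi(E)\,x\log x+O(x)$. By \eqref{pc}, the Hessian of $p$ in $\mu$ at $(0,y,0)$ is $-\kappa^{-3}J$. Therefore
\[
y'(x)-y'(0)=-\kappa^{-3}J^{ij}\chi_j\,e_i\;x\log x+O(x),
\]
with the coefficient evaluated at $E(q)$. It is nonzero under the stated hypotheses.

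(e) Put $\ell=x\log x$, and redefine
\[
\eta=\frac\mu x-\chi(y)\log x,\qquad \tau=t+\frac{\log x}{\kappa(y)},\qquad W=(y,\eta,\tau).
\]
Then $\mu=x\eta+\ell\chi(y)$. Letting $A$ act on functions of $y$ as a vector field, we have
\[
xy'=xA,\qquad x\eta'=f-\chi(y)-\ell\,A\chi,\qquad x\tau'=\frac1{\kappa(y)}-\frac1c+\ell\,A\Big(\frac1\kappa\Big).
\]
By \eqref{logest}, $W'=O(1+|\log x|)$. So $W$ converges as $x\to0$, uniformly in $q$, to a continuous function $W_0(q)$.

The right sides above are smooth functions of $(x,\ell,W)$, and by \eqref{bdyvalues} they vanish when $x=\ell=0$. So the system has the form $xW'=xR_1+\ell R_2$, with $R_1,R_2$ smooth and with the $y$-component of $R_2$ equal to zero. For independent parameters $(a,\ell,W_0)$ near $(0,0,W_0(q_0))$, consider the equation
\[
w(\sigma)=W_0+\int_0^\sigma\big(aR_1+(\ell+a\log\varsigma)R_2\big)\,d\varsigma,\qquad w\in C^0([0,1]),
\]
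where $R_1,R_2$ are evaluated at $(a\varsigma,\ \ell\varsigma+a\varsigma\log\varsigma,\ w(\varsigma))$. Since $\log\varsigma$ is integrable, the right side is a smooth map of $(a,\ell,W_0,w)$. It is independent of $w$ when $a=\ell=0$. Hence there is a unique solution near the constant function, and $\mathcal W(a,\ell,W_0)=w(1)$ is smooth, with $\mathcal W(0,0,W_0)=W_0$.

For small $a>0$, the function $w(\sigma)=W(a\sigma,q)$ solves this equation with $\ell=a\log a$ and $W_0=W_0(q)$. Thus
\[
W(x,q)=\mathcal W(x,x\log x,W_0(q)).
\]
Fixing a small $x>0$ and inverting in the last variable, we see that $W_0(q)$ is smooth. The $y$-component of the integral equation shows that $y-E$ is $x$ times a smooth function of $(x,\ell,q)$. Consequently
\[
\omega=-\lambda\tau+\Big(\frac{\lambda}{\kappa(y)}-1\Big)\log x
\]
is a smooth function of $(x,\ell,q)$. The map $(x,\ell,q)\mapsto(xe^\omega,(\ell+x\omega)e^\omega,q)$ is a local diffeomorphism at $(0,0,q_0)$, and it takes $(x,x\log x,q)$ to $(u,u\log u,q)$. Inverting it proves (e).
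\end{proof}

\section{Injectivity for Rough Metrics}\label{inj}

In this section $g$ satisfies the hypotheses of Theorem \ref{rough} on the space \eqref{product}. Lemma \ref{reduced} still applies for $x,\rho>0$, and the coefficients of \eqref{red} are locally Lipschitz there.

Choose $\Lambda$ with $\Lambda^{-1}\le G\le\Lambda$. Then choose $\delta>0$, depending only on $\Lambda$, so that $c^2\ge(2\Lambda)^{-1}$ whenever $|\mu|\le\delta$. By \eqref{pc}, $p$ and $c$ are smooth functions of $(G,\mu)$ on the compact convex set that these inequalities on $G$ and $\mu$ define. Given a small $\eps_0>0$, choose $a>0$ so that
\[
|DG|+|D^2G|\le\eps(x)\le\eps_0\qquad\text{for }\rho<a .
\]
Here $\eps$ is either the constant $\eps_0$ or the minimum of $\eps_0$ and the function given in the last part of the theorem. Constants $C$ in this section do not depend on $\eps_0$ or $a$. We work in a chart of $S$ in which the starting point is at least a fixed distance from the edge of the chart.

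\begin{lemma}\label{exist}
If $\eps_0$ is small, and $\rho(q)$ is small compared with $a$, then the solution of \eqref{red} and \eqref{data} exists on $(0,1]$, and
\[
|\mu|\le C\eps_0,\qquad |y'|\le C\rho(q),\qquad C^{-1}\rho(q)\le\rho\le C\rho(q).
\]
\end{lemma}

\begin{proof}
As long as $|\mu|\le\delta$ and $y$ remains in the chart with $\rho<a$, we have $|y'|\le C\rho$. This gives the last two estimates. We also have $|f|\le C\eps_0/x+C|\mu|$, so \eqref{volterra} yields
\[
|\mu(x)|\le C\eps_0\,x\int_x^1\frac{d\sigma}{\sigma^2}+C\int_x^1|\mu|\,d\sigma\le C\eps_0+C\int_x^1|\mu|\,d\sigma .
\]
By Gronwall's inequality, $|\mu|\le C\eps_0$, which is less than $\delta$. So none of the constraints is ever reached.
\end{proof}

In particular $y$ extends continuously to $x=0$. By the lemma, there is a constant $R$ with the following property. If the solutions $y,\tilde y$ starting at $q,\tilde q$ agree at some $x\in[0,1]$, then $q$ and $\tilde q$ lie in a common chart and
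\begin{equation}\label{near}
|q-\tilde q|\le R\rho(q),\qquad \rho(\tilde q)\ge R^{-1}\rho(q).
\end{equation}

\begin{proposition}\label{cone}
Let $q\neq\tilde q$ satisfy \eqref{near}, and put $\Delta_1(x)=|y(x)-\tilde y(x)|/\rho(q)$. If $\eps_0$ and $\rho(q)/a$ are small, then $\Delta_1>0$ on $[0,1]$, and
\begin{equation}\label{distort}
\Big|\log\frac{\Delta_1(x)}{\Delta_1(1)}\Big|\le C+C\int_x^1\eps(\sigma)\frac{d\sigma}\sigma\qquad(0<x\le1).
\end{equation}
Moreover, with $\beta=C\eps_0$,
\begin{equation}\label{holder}
C^{-1}\Delta_1(1)^{1/(1-\beta)}\le\Delta_1(0)\le C\Delta_1(1)^{1/(1+\beta)} .
\end{equation}
\end{proposition}

\begin{proof}
Both curves lie in a convex coordinate box on which $\rho$ is comparable to $\rho(q)$. So, at a given $x$, the values of $G$ on the two curves differ by at most $C\eps x^{-1}\Delta_1$, and those of $e_iG$ differ by at most $C\eps x^{-2}\Delta_1$. Also $|e_iG|\le\eps/x$, and $e_ip$ is linear in $e_iG$ with coefficients that are smooth in $(G,\mu)$. It follows that
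\begin{align*}
|A-\tilde A|/\rho(q)&\le C(1+\eps/x)\Delta_1+C|\mu-\tilde\mu|,\\
|f-\tilde f|&\le C\eps x^{-2}\Delta_1+C(1+\eps/x)|\mu-\tilde\mu| .
\end{align*}
Put $\Delta_2=x|\mu-\tilde\mu|$, and let dots denote derivatives with respect to $\tau=-\log x$. Since $(x\mu)'=2\mu+xf$, we have almost everywhere
\[
|\dot\Delta_1|\le C(x+\eps)\Delta_1+C\Delta_2,\qquad
\dot\Delta_2\le\big(-2+C(x+\eps)\big)\Delta_2+C\eps\Delta_1 .
\]
While $\Delta_1>0$, the ratio $\theta=\Delta_2/\Delta_1$ therefore satisfies
\[
\dot\theta\le\big(-2+C(x+\eps)+C\theta\big)\theta+C\eps,\qquad \theta|_{\tau=0}=0 .
\]
Fix $\theta_0>0$ so that $C(\eps_0+\theta_0)\le1$ for all small $\eps_0$. As long as $\theta\le\theta_0$, we have $\dot\theta\le(-1+Ce^{-\tau})\theta+C\eps$, and so
\[
\theta(\tau)\le C\int_0^\tau e^{\sigma-\tau}\,\eps(e^{-\sigma})\,d\sigma\le C\eps_0 .
\]
For small $\eps_0$ this is less than $\theta_0$, so the bound persists while $\Delta_1>0$. Integrating it gives $\int_0^\tau\theta\le C\int_0^\tau\eps$. Since $|\dot\Delta_1|\le C(e^{-\tau}+\eps+\theta)\Delta_1$, we obtain \eqref{distort} while $\Delta_1>0$. That estimate shows in turn that $\Delta_1$ cannot vanish at any $x>0$.

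By Lemma \ref{exist}, $|\Delta_1(x)-\Delta_1(0)|\le Cx$. Together with \eqref{distort} this gives
\[
C^{-1}x^\beta\Delta_1(1)-Cx\le\Delta_1(0)\le Cx^{-\beta}\Delta_1(1)+Cx\qquad(0<x\le1).
\]
We may assume that $\beta\le\frac12$, and we know that $\Delta_1(1)\le R$. Take $x$ to be a small multiple of $\Delta_1(1)^{1/(1-\beta)}$ on the left, and of $\Delta_1(1)^{1/(1+\beta)}$ on the right. This proves \eqref{holder}, and in particular $\Delta_1(0)>0$.
\end{proof}

\section{Proofs of Theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
At $\rho=0$ all the $e_i$ with $i\geq1$ vanish, so $A=0$ and $f(x,y,0)=0$ there. For $q_0\in\tQ\cap\tS$, the solution of \eqref{red} and \eqref{data} is therefore $y\equiv q_0$, $\mu\equiv0$. Thus Proposition \ref{collar} applies, with $x_*=1$. Since $S$ is compact, the map
\[
\Phi(x,q)=(x,y(x,q))
\]
is defined and $C^1$ on $[0,1]\times V$ for some neighborhood $V$ of $\tQ\cap\tS$. It preserves $x$, it is the identity on $\tS$, and
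\begin{equation}\label{rhoratio}
\rho(\Phi(x,q))=\rho(q)\exp\Big(-\int_x^1p^n\,d\sigma\Big).
\end{equation}
Hence $d\Phi$ is invertible along $\tS$. By Lemma \ref{ift}, after $V$ is shrunk, $\Phi$ is a diffeomorphism onto a neighborhood $\tU$ of $\tS$.

By Proposition \ref{collar}(b), the map $(x,q)\mapsto(u(x,q),q)$ is a $C^1$ diffeomorphism of $[0,1]\times V$. The map $\psi$ is the composition of its inverse with $\Phi$. This proves (b). It also proves (a), since $E=\Phi(0,\cdot)$ is $C^{k-1}$.

Parts (c) and (d) follow from parts (c), (d) and (e) of the proposition, applied at each point of $V$. For the second half of (c), note that if $\kappa$ is not locally constant on $E(V)$, then $d\kappa\neq0$ at some point of $E(V)\setminus\tS$. The geodesic ending there is a $C^1$ graph over $x$ that is not a $C^2$ graph, so it is not a $C^2$ arc.
\end{proof}

\begin{remark}
This proof uses the positivity of $g$ only to know that $G^{00}>0$ and that $J$ is invertible. The second fact follows from the first whenever $G$ is nondegenerate. So Theorem \ref{main} holds for 0-edge metrics of any signature, provided that $G^{00}>0$ along $\tS$.
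\end{remark}

\begin{proof}[Proof of Theorem \ref{normal}]
Assume (i), and take $\psi$ from Theorem \ref{main}, with $V$ so small that $\lambda\equiv1$. Then $\psi$ is $C^{k-1}$ and $u=e^{-t}$. By the Gauss lemma, $\psi^*g=dt^2+g_t$. This is the form in (ii), with $h_u=u^2g_t$.

To find the regularity of $h_u$, write $\rho_0=\rho(q)$. By \eqref{rhoratio} and Proposition \ref{collar}(c), $\rho/\rho_0$ is a positive $C^{k-1}$ function of $(x,q)$. We have
\[
\Phi^*\frac{dy^i}\rho=p^i\,dx+\frac{\rho_0}\rho\,\frac{\partial y^i}{\partial q^j}\,\frac{dq^j}{\rho_0},\qquad
dx=\frac{\partial x}{\partial u}\,du+\rho_0\frac{\partial x}{\partial q^j}\,\frac{dq^j}{\rho_0},
\]
where in the second formula $x$ is a function of $(u,q)$. So the pullback by $\psi$ of the coframe $dx,\,dy^i/\rho$ is related to the coframe $du,\,dq^j/\rho_0$ by an invertible $C^{k-2}$ matrix. Also $u/x$ is positive and $C^{k-2}$. Hence $u^2\psi^*g=du^2+h_u$ is positive definite and $C^{k-2}$ in the latter coframe, as claimed.

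Conversely, assume (ii), and regard $u$ as a function on the image of $\psi$. It is a $C^1$ defining function for $\tM$, so $|du/u|_g$ tends to $\kappa$ at $\tM\setminus\tS$. Since $|du/u|_g=1$, we obtain (i). Moreover $t=-\log u$ has unit gradient. The curves $u\mapsto\psi(u,q)$ are its gradient curves, so they locally minimize length, and they leave $\tQ$ normally. Hence $\psi(e^{-t},q)=\gamma_q(t)$, which gives uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
Let $V=\{q:\rho(q)<a'\}$, with $a'$ so small that the results of Section \ref{inj} apply. For $q\in\tS$, put $y(x,q)=q$ and $\mu(x,q)=0$. The map $\Phi(x,q)=(x,y(x,q))$ is continuous on $[0,1]\times V$, by continuous dependence for $x,\rho>0$ and by the bound $|y'|\le C\rho(q)$. It is injective by \eqref{near} and Proposition \ref{cone}.

To see that $\Phi$ is open, extend it to $\mathbb R\times S\times(-a',a')$. Set $y(x,q)=q$ if $\rho(q)\le0$ or $x\ge1$, and set $y(x,q)=y(0,q)$ if $x\le0$. The extension is a continuous injection between manifolds without boundary, so it is open by invariance of domain. It preserves $x$ and the sign of $\rho$. Hence $\Phi$ is a homeomorphism onto a neighborhood of $\tS$ in $\tX$.

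Next consider $t(x,q)=\int_x^1(\sigma c)^{-1}\,d\sigma$. Lemma \ref{exist} holds with arbitrarily small $\eps_0$, so $\mu\to0$ uniformly as $\rho(q)\to0$. Since $G$ is continuous up to $\tS\setminus\tM$, it follows that $t$ is continuous on $(0,1]\times V$. It is strictly decreasing in $x$ and comparable to $|\log x|$. So $(x,q)\mapsto(e^{-t},q)$ extends to a homeomorphism of $[0,1]\times V$, and the first assertion follows.

If $g$ is locally $C^2$, then both maps are $C^1$ where $x,\rho>0$, and \eqref{distort} shows that $\partial y/\partial q$ is invertible there. The H\"older bounds for $E=\Phi(0,\cdot)$ are \eqref{holder}, in which $\beta$ is as small as we wish. The Lipschitz bounds follow by letting $x\to0$ in \eqref{distort}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lip}]
Here $|DG|+|D^2G|\le Cx\rho$, so Theorem \ref{rough} applies, and $\Phi$ is a homeomorphism. The functions $A$, $f$ and $c$ are Lipschitz up to all faces. For nearby $q,\tilde q\in V=\{\rho<a'\}$, Gronwall's inequality applied to \eqref{volterra} gives
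\[
|y-\tilde y|+|\mu-\tilde\mu|\le C|q-\tilde q|,
\]
with $C$ independent of $a'$. The components of $A$ are $\rho p^i$, so
\[
|y'-\tilde y'|\le C|y-\tilde y|+Ca'|q-\tilde q|.
\]
Integrating from $x$ to $1$ and using Gronwall's inequality again, we get
\[
|q-\tilde q|\le C|y(x)-\tilde y(x)|+Ca'|q-\tilde q|.
\]
For small $a'$ the last term can be absorbed. Since $y'$ is bounded, $\Phi$ is locally bi-Lipschitz.

The estimates \eqref{logest} remain valid. So, by \eqref{omega}, $\omega$ is bounded and $|\omega(x,q)-\omega(x,\tilde q)|\le C|\log x|\,|q-\tilde q|$. Thus $u=xe^\omega$ is Lipschitz in $q$, and $\partial_xu=e^\omega\lambda/c$ lies between positive constants. Hence $(x,q)\mapsto(u,q)$ is a locally bi-Lipschitz homeomorphism of $[0,1]\times V$, and the corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Assume (ii), and let $\nu_0\in\Sigma$ lie over $Y_s$. By Lemma \ref{fiberflow}, its geodesic is a normal geodesic of $Y_s$ in $F_s$. By (ii), $x$ is a $C^1$ function of $u$ along it, with a simple zero at $u=0$. Therefore $-\dot x/x\to\kappa(E(\nu_0))>0$ as $t\to\infty$. So from some time on, the geodesic lies in one adapted chart, $x$ decreases along it, and $c=-\dot x/x$ is bounded below. In particular $(x,y,\mu)$ remains in a compact subset of $\Omega$.

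Choose a value $x_*$ taken on this final segment. For $\nu\in\Sigma$ near $\nu_0$, the geodesic crosses $\{x=x_*\}$ at a nearby time $t_*(\nu)$. This time and the data at the crossing are $C^{k-1}$ in $\nu$, by Lemma \ref{fiberflow} and the implicit function theorem. So Proposition \ref{collar} applies, with $\cP$ a neighborhood of $\nu_0$.

Since $\Sigma|_{\partial Y}$ is compact, there is a neighborhood $V$ of $\partial Y$ over which $E$ exists and is $C^{k-1}$, and over which $\exp$ extends to a $C^1$ map $\overline{NV}\to\tX$. The extension pulls $x$ back to a defining function for $\{u=0\}$. It has the asserted regularity by parts (c), (d) and (e) of the proposition.

Now $\dot\rho/\rho$ is bounded up to time $t_*$, and $\rho'/\rho=p^n$ is bounded afterwards. So $\rho\circ\exp$ is comparable to the value of $\rho$ at the base point. It is thus a defining function for the compact face $K=\overline{NV}|_{\partial Y}$.

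On $K$ we have $b\circ\exp=b\circ\pi$, where $\pi$ is the bundle projection. The map $b\circ\pi$ is a submersion with fibers $\overline{NY_s}$. By (ii), therefore, $\exp$ is a bijection of $K$ onto $\tS$. Suppose that a tangent vector at a point of $K$ lies in the kernel of $d\exp$. It is annihilated by $d(\rho\circ\exp)$, so it is tangent to $K$. It is then annihilated by $d(b\circ\pi)$, so it is tangent to some $\overline{NY_s}$. By (ii) it is zero. Lemma \ref{ift} now gives (i), after $V$ is shrunk.

Conversely, assume (i). By Lemma \ref{fiberflow}, the diffeomorphism restricts on $\overline{NY_s}$ to the extended normal exponential map of $Y_s$, with values in $F_s$. No point over $V\setminus\partial Y$ is mapped to $\tS$. For $u>0$ this holds because the flow is tangent to $\{\rho=0\}$. For $u=0$ it holds because a diffeomorphism takes only corner points to corner points. Hence each restriction $\overline{NY_s}\to F_s$ is onto. It is also an injective immersion between manifolds of equal dimension, so (ii) holds.
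\end{proof}

\begin{proof}[Proof of Theorem \ref{codim}]
Let $d$ be the codimension of $Y$. Near $s\in S$, choose coordinates $(r,v,z)$, with $v\in\mathbb R^d$, such that $M=\{r=0\}$ and $Y=\{v=0\}$. The blowup $\tX$ is obtained by writing $(r,v)=\rho\phi$, where $\phi=(\phi_0,\dots,\phi_d)$ lies in the hemisphere $\{|\phi|=1,\ \phi_0\ge0\}$. It is an edge space. The lift of $Y$ is a transverse submanifold that meets each fiber in a single interior point.

The forms $(dr,dv)/\rho=d\phi+\phi\,d\rho/\rho$ and $dz/\rho$ are a coframe for ${}^eT\tX$. Since $\phi_0^2g=\rho^{-2}(r^2g)$, the lift of $g$ is a 0-edge metric of class $C^k$.

To compute $g_s$, apply the Gram--Schmidt process at $s$ to $dr,dv,dz$, in that order. This gives a linear change of coordinates that preserves the equations of $M$ and $S$, after which $r^2g=\kappa(s)^{-2}(dr^2+|dv|^2+|dz|^2)$ at $s$. Along $F_s$ we then have
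\[
g=\frac{1}{\kappa(s)^2\phi_0^2}\Big(|d\phi|^2+\frac{d\rho^2+|dz|^2}{\rho^2}\Big),\qquad\text{so that}\qquad g_s=\frac{|d\phi|^2}{\kappa(s)^2\phi_0^2}.
\]
This is the hemisphere model of hyperbolic space of curvature $-\kappa(s)^2$. Identify $F_s$ with the closed Poincar\'e ball centered at the point $Y_s$. The exponential map takes $t\nu$ to the point in the direction $\nu$ at Euclidean radius
\[
\tanh\frac{\kappa(s)t}2=\frac{1-u}{1+u}.
\]
So condition (ii) of Theorem \ref{criterion} holds, and that theorem gives the result.
\end{proof}

\section{Examples}\label{examples}

We prove the three parts of Proposition \ref{sharp}. Let $\mathbb T=\mathbb R/2\pi\mathbb Z$.

\begin{proof}[Proof of (a)]
Let $X=[0,\infty)_r\times[0,\infty)_v\times\mathbb T^{n-1}_z$, with the hyperbolic metric $g_0=r^{-2}(dr^2+dv^2+|dz|^2)$. Choose a smooth function $\varsigma(r,v)\ge0$ with compact support in $\{r,v>0,\ \frac14<r^2+v^2<4\}$ that equals $1$ on the arc $\{r^2+v^2=1,\ r\ge\frac12,\ v\ge\frac12\}$. Choose a smooth even function $\phi$, supported in $[-1,1]$, with $\phi(w)=w^2/2$ near $0$. With $a_j=4^{-j}$, $\delta_j=e^{-1/a_j}$, and a constant $L>0$, put
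\[
\varphi=-L\sum_{j\ge1}\frac{\delta_j^2}{a_j^2}\,\varsigma\Big(\frac r{a_j},\frac v{a_j}\Big)\,\phi\Big(\frac{z^1}{\delta_j}\Big),\qquad g=e^{2\varphi}g_0 .
\]
The terms have disjoint supports, which accumulate only at $S$. The $j$th term has $C^1$ norm $O(a_j^{-2}\delta_j)$ and $C^2$ norm $O(a_j^{-2})$. Its $C^{1,\alpha}$ norm is therefore $O(a_j^{-2}\delta_j^{1-\alpha})$, which is summable for every $\alpha<1$. Since $\varphi=0$ on $M$, the metric is AH. On the support of the $j$th term $\rho$ is comparable to $a_j$. So $\varphi$ and $D\varphi$ tend to zero at $\tS$, and $D^2\varphi$ is bounded.

The reflection $z^1\mapsto-z^1$ is an isometry, and $\varphi$ and $d\varphi$ vanish on $\Pi=\{z^1=0\}$. So the quarter circle $\gamma=\{r^2+v^2=a_j^2,\ z=0\}$ is a geodesic normal to $Q$, and $e=r\partial_{z^1}$ is a parallel unit field along it. By the formula for a conformal change, the sectional curvature of the plane spanned by $\dot\gamma$ and $e$ is
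\[
K=-1-\nabla^2\varphi(e,e)=-1+L(r/a_j)^2\,\varsigma(r/a_j,v/a_j).
\]
This is at least $L/4-1$ on an arc whose length is independent of $j$ and $L$.

Moving the initial point of $\gamma$ in the $z^1$ direction produces a Jacobi field that is odd under the reflection. It therefore has the form $he$, with $h(0)>0$ and $\ddot h+Kh=0$. For large $L$, the Sturm comparison theorem shows that $h$ changes sign. Hence the normal geodesic from $r=a_j$, $z=(\epsilon,0,\dots,0)$ crosses $\Pi$ when $\epsilon>0$ is small. At that point it meets its mirror image. This holds for every $j$, which proves (a).
\end{proof}

\begin{proof}[Proof of (b)]
On the space \eqref{product} with $S=\mathbb T^{n-1}$, let
\[
g=\frac1{x^2}\Big(N^2dx^2+\frac{d\rho^2+|dz|^2}{\rho^2}\Big),\qquad N=1+x\,|\sin z^1|^{k+1/2}.
\]
This is a 0-edge metric of class $C^k$ with $\kappa\equiv1$, and $p=N\sqrt{1-|\mu|^2}$. Fix a small $\rho_0>0$, and consider the normal geodesic from $z=(\epsilon,0,\dots,0)$, $\rho=\rho_0$, as $\epsilon\to0^+$.

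For $\epsilon=0$ the solution has $y$ constant and $\mu=0$. So by Proposition \ref{collar}(a), $z^1$ and $\mu$ are $O(\epsilon)$, uniformly in $x$. Since $p^j=O(|\mu|)$, we have $|f|\le C\epsilon^{k-1/2}+C|\mu|^2$. Then \eqref{volterra} shows that $\mu$ and $y-y(1)$ are $O(\epsilon^{k-1/2})$. In particular $z^1=\epsilon(1+o(1))$. Substituting this back into \eqref{volterra}, we find
\[
\mu_1=(k+\tfrac12)\rho_0\,x(1-x)\,\epsilon^{k-1/2}+o(\epsilon^{k-1/2}).
\]
Since $(z^1)'=-\rho_0\mu_1(1+o(1))$, the $z^1$-coordinate of the endpoint is
\[
\epsilon+\tfrac16(k+\tfrac12)\rho_0^2\,\epsilon^{k-1/2}+o(\epsilon^{k-1/2}).
\]
A $C^k$ function of $\epsilon$ is a polynomial up to an error $O(\epsilon^k)$, so it cannot have this form. As $\rho_0$ is arbitrarily small, (b) follows.
\end{proof}

\begin{proof}[Proof of (c)]
Let $F$ be a closed $d$-ball with boundary defining function $x$. Since $d\ge2$, we can modify the hyperbolic metric on a compact set to obtain an AH metric $g_F$ for which some point $o$ has a conjugate point. On $\tX=F\times\mathbb T^{n-d}\times[0,1)_\rho$, put
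\[
g=g_F+\frac{d\rho^2+|dz|^2}{x^2\rho^2},\qquad Y=\{o\}\times\mathbb T^{n-d}\times[0,1).
\]
This is a smooth 0-edge metric with $\kappa\equiv1$, and every fiber metric is $g_F$. The exponential map of $Y_s=\{o\}$ has a critical point, so (ii) fails.
\end{proof}

\begin{thebibliography}{AILS18}

\bibitem[AILS18]{ails18} P.~T. Allen, J. Isenberg, J.~M. Lee, and I. Stavrov Allen, \emph{Weakly asymptotically hyperbolic manifolds}, Comm. Anal. Geom. \textbf{26} (2018); arXiv:1506.03399.

\bibitem[AIN06]{ain06} B. Ammann, A.~D. Ionescu, and V. Nistor, \emph{Sobolev spaces on Lie manifolds and regularity for polyhedral domains}, Doc. Math. \textbf{11} (2006); arXiv:math/0402321.

\bibitem[ALN04]{aln04} B. Ammann, R. Lauter, and V. Nistor, \emph{On the geometry of Riemannian manifolds with a Lie structure at infinity}, Int. J. Math. Math. Sci. (2004); arXiv:math/0201202.

\bibitem[BM08]{bm08} E. Bahuaud and T. Marsh, \emph{H\"older compactification for some manifolds with pinched negative curvature near infinity}, Canad. J. Math. \textbf{60} (2008); arXiv:math/0601503.

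\bibitem[BO69]{bo69} R.~L. Bishop and B. O'Neill, \emph{Manifolds of negative curvature}, Trans. Amer. Math. Soc. \textbf{145} (1969), 1--49.

\bibitem[CN25]{cn25} S.~N. Curry and A.~K. Nandi, \emph{Asymptotic behavior of geodesics in conformally compact manifolds}, arXiv:2507.18942.

\bibitem[GK12]{gk12} C.~R. Graham and J.~M. Kantor, \emph{Normal form for edge metrics}, arXiv:1207.1343.

\bibitem[GL91]{gl91} C.~R. Graham and J.~M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. \textbf{87} (1991), 186--225.

\bibitem[Har50]{har50} P. Hartman, \emph{On the local uniqueness of geodesics}, Amer. J. Math. \textbf{72} (1950), 723--730.

\bibitem[Her63]{her63} R. Hermann, \emph{Homogeneous Riemannian manifolds of non-positive sectional curvature}, Indag. Math. \textbf{25} (1963), 47--56.

\bibitem[KSS14]{kss14} M. Kunzinger, R. Steinbauer, and M. Stojkovi\'c, \emph{The exponential map of a $C^{1,1}$-metric}, Differential Geom. Appl. \textbf{34} (2014); arXiv:1306.4776.

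\bibitem[Maz86]{maz86} R. Mazzeo, \emph{Hodge cohomology of negatively curved manifolds}, Ph.D. thesis, MIT, 1986.

\bibitem[Maz91]{maz91} R. Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations \textbf{16} (1991), 1615--1664.

\bibitem[McK17]{mck17} S.~E. McKeown, \emph{Formal theory of cornered asymptotically hyperbolic Einstein metrics}, arXiv:1708.02390.

\bibitem[McK19]{mck19} S.~E. McKeown, \emph{Exponential map and normal form for cornered asymptotically hyperbolic metrics}, Trans. Amer. Math. Soc. \textbf{372} (2019), 4391--4424; arXiv:1609.09590. Theorem numbers refer to the arXiv version.

\bibitem[Rob68]{rob68} J.~W. Robbin, \emph{On the existence theorem for differential equations}, Proc. Amer. Math. Soc. \textbf{19} (1968), 1005--1006.

\end{thebibliography}

\end{document}
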